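\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\lam}{\lambda_{\operatorname{ALE}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Hp}{\dot H^{1}}
\newcommand{\Hm}{\dot H^{-1}}

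\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the \L{}ojasiewicz inequality for ALE metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted \L{}ojasiewicz inequality of Deruelle and Ozuch for the functional $\lam$ near a Ricci-flat ALE metric, including the optimal exponent in the integrable case. Two integrations by parts remove the potential function and replace $\lam$ by the Einstein--Hilbert action minus the mass. In harmonic gauge this action is a first-order energy of Dirichlet type, and the estimate required by Simon's reduction follows at once from Hardy's inequality. The resulting inequality is slightly stronger than the original one, since the gradient is measured in $\Hm$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Ricci-flat asymptotically locally Euclidean (ALE) manifolds arise as bubbles when noncollapsed Einstein $4$-manifolds degenerate \cite{BKN}, and one would like to know how the Ricci flow behaves near them. Near a closed Ricci-flat manifold, this behavior is governed by a \L{}ojasiewicz inequality for Perelman's $\lambda$-functional \cite{Per,Has12,HM}. This article is about the ALE counterpart of that inequality.

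\subsection*{The functional $\lam$ and its \L{}ojasiewicz inequality}

Building on work of Haslhofer \cite{Has11}, Deruelle and Ozuch \cite{DO} introduced the functional
\begin{equation}\label{intro-lambda}
\lam(g)=\inf_{w-1\in C_c^\infty(N)}\int_N\big(4|\nabla^gw|_g^2+\R_gw^2\big)\,d\mu_g-m_{\operatorname{ADM}}(g).
\end{equation}
They extended it to a full weighted H\"older neighborhood of any Ricci-flat ALE metric, where the two terms may diverge separately. Their main theorem, which they applied to the Ricci flow in \cite{DO2}, is contained in the following statement. The notation is explained in Section \ref{sec-energies}, and integrability in Definition \ref{def-int}.

\begin{theo}\label{main}
Let $(N^n,g_b)$ be a Ricci-flat ALE manifold with $n\geq4$, and fix $\alpha\in(0,1)$ and $\tau\in(\frac{n-2}{2},n-2)$. There are $\varepsilon,C>0$ and $\theta\in(0,1)$ such that every metric $g$ with $\|g-g_b\|_{C^{2,\alpha}_\tau}<\varepsilon$ satisfies
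\begin{equation}\label{loja}
|\lam(g)|^{2-\theta}\leq C\|\nabla\lam(g)\|_{\Hm}^2\leq C^2\|\nabla\lam(g)\|^2_{L^2_{\frac n2+1}}.
\end{equation}
If $g_b$ is integrable, then \eqref{loja} holds with $\theta=1$, and for each $0<\delta\leq\delta_0:=\frac{2\tau-(n-2)}{2\tau-(n-4)}$ there is $C_\delta>0$ such that the same metrics satisfy
\begin{equation}\label{loja-L2}
|\lam(g)|^{2-\theta_{L^2}}\leq C_\delta\|\nabla\lam(g)\|_{L^2}^2,\qquad\theta_{L^2}:=2-\frac1\delta.
\end{equation}
\end{theo}

The inequality between the outer terms of \eqref{loja}, the value $\theta=1$, and \eqref{loja-L2} for $n\geq5$, $\tau>\frac n2$ and $\delta<\delta_0$ make up \cite[Theorem 0.3]{DO}. The middle term of \eqref{loja} and the endpoint $\delta=\delta_0$ are by-products of our proof.

\subsection*{From $\lam$ to a first-order energy}

The gradient of $\lam$ is $-(\Ric(g)+\nabla^{g,2}f_g)$, where the potential $f_g$ depends nonlocally on $g$. The proof in \cite{DO} applies the scheme of Simon \cite{Sim} and Colding--Minicozzi \cite{CM} to $\lam$ on the slice of divergence-free tensors; see \cite{KY} for a later use of this scheme on Poincar\'e--Einstein manifolds. It needs the second variation of $\lam$ at every metric near $g_b$, and weighted $H^2$-estimates on $f_g$, on its first variation, and on differences of first variations. It also needs Fredholm theory on the slice, the exceptional weights of $X\mapsto\dv\Li_Xg_b$, and a change of background metric in the integrable case. Three observations let us dispense with all of these.

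\begin{enumerate}
\item \emph{The potential can be removed at the outset.} Testing the gradient against $f_g\,g$ bounds $\|\nabla f_g\|_{L^2}$ by $C\|\nabla\lam(g)\|_{\Hm}$. This reduces the theorem to the same statement for $\cH(g)=\int_N\R_gd\mu_g-m_{\operatorname{ADM}}(g)$.
\item \emph{The functional $\cH$ is of first order.} It has the form $\int_NQ(h)*\nabla h*\nabla h$ with $h=g-g_b$. By Hardy's inequality, the Hessian of such an integral varies continuously as a bilinear form on $\Hp$.
\item \emph{The gauge can be a penalty instead of a constraint.} Subtracting half the square of DeTurck's vector field from $\cH$ makes the Hessian elliptic on all symmetric $2$-tensors. At a metric in harmonic gauge, it changes neither the value nor the gradient. This gauge is reached by inverting the rough Laplacian.
\end{enumerate}

The ingredients have a long history. The first-order form of the action is Einstein's \cite{Ein}, and its relation to the mass is classical \cite{RT,Bar,LP}. The penalty is the de Donder gauge-fixing term of the physics literature, a variational form of DeTurck's trick \cite{DeT}. The reduction to finite dimensions in Proposition \ref{prop-LS} is Simon's, arranged as in \cite{CM,DO}. For versions with a dual norm on the gradient see \cite{Chi,FM}, and for the vanishing of the reduced function in integrable situations see \cite{AS}.

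The analogy between $\lam$ and $\cH$ is pointed out in \cite[Remark 3.3]{DO}, and a splitting similar to \eqref{split} is used there to extend $\lam$. On closed manifolds, Haslhofer compared the $L^2$-norms of $\Ric(g)$ and $\Ric(g)+\nabla^{g,2}f_g$ in the integrable case \cite[Theorem C]{Has12}. The recent preprint \cite{OAI} carries out a finite-dimensional reduction of $\cH$ on degenerating trees of Ricci-flat $4$-dimensional spaces. It proves that $\cH=o(M)$, where $M$ is a weighted pointwise bound on the Ricci tensor and its derivatives. Stolarski and Waldron \cite{SW} prove dynamical stability in the stable integrable case without any Perelman-type functional. Our contribution is the comparison of $\lam$ with $\cH$ in Proposition \ref{prop-compare}, and the short route to Theorem \ref{main} that it opens.

No result of \cite{DO} is used. We rely on standard linear elliptic theory, the classical variation formulas for the curvature \cite[Theorem 1.174]{Bes}, the inverse function theorem, and the finite-dimensional \L{}ojasiewicz inequality.

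\subsection*{Outline of paper}

Section \ref{sec-energies} introduces the function spaces and the functionals $\cH$ and $\lam$, which are compared in Section \ref{sec-potential}. Section \ref{sec-lich} contains the linear theory. Theorem \ref{main} is proved in Section \ref{sec-loja}, and the harmonic gauge is constructed in Appendix \ref{app-gauge}.

\section{Two energies near a Ricci-flat ALE metric}\label{sec-energies}

\subsection{Definitions and function spaces}

Throughout, $(N^n,g_b)$ is complete, connected and Ricci-flat, with $n\geq4$. It is \emph{ALE}: outside a compact set it has coordinates in the complement of a ball in $\RR^n/\Gamma$, with $\Gamma\subset SO(n)$ finite and acting freely on the sphere, in which $\partial^k(g_b-g_e)=O(|x|^{-\kappa-k})$ for some $\kappa>0$ and all $k\geq0$. Here $g_e$ is the Euclidean metric. Let $\rho\geq1$ be a smooth function equal to $|x|$ near infinity. Norms, operators and measures with no metric indicated are those of $g_b$. As in \cite{DO}, we set
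\[
\|s\|_{C^{k,\alpha}_\beta}:=\sup_N\rho^\beta\Big(\sum_{i=0}^k\rho^i|\nabla^is|+\rho^{k+\alpha}[\nabla^ks]_{\alpha}\Big),\qquad\|s\|_{L^2_\beta}:=\|\rho^{\beta-\frac n2}s\|_{L^2},
\]
where the H\"older seminorm at a point is taken on a ball of radius a small multiple of $\rho$.

We fix $\alpha$ and $\tau$ as in Theorem \ref{main} and write $\|\cdot\|$ for the $C^{2,\alpha}_\tau$-norm. Let $\cB_\varepsilon$ be the set of symmetric $2$-tensors $h$ with $\|h\|<\varepsilon$. We always write $g=g_b+h$ with $h\in\cB_\varepsilon$. The radius $\varepsilon$ will be decreased finitely many times, and constants $C$ depend neither on $h$ nor on $\varepsilon$.

Since $2\tau>n-2$, a function which is $O(\rho^{-2\tau-2})$ is integrable, and a vector field which is $O(\rho^{-2\tau-1})$ has no flux at infinity. This justifies our integrations by parts. For $r\geq1$ we use cut-off functions $\chi_r:=\chi(\rho/r)$, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Multiplication by $\chi_r$ is bounded on each $C^{k,\alpha}_\beta$, uniformly in $r$.

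The next lemma is well known, see \cite{Bar,LP}. We recall a proof.

\begin{lemma}\label{lem-lap}
Let $0<\beta<n-2$ and $k\geq0$. On any tensor bundle, the rough Laplacian $\Delta:C^{k+2,\alpha}_\beta\to C^{k,\alpha}_{\beta+2}$ is an isomorphism. Moreover, Hardy's inequality holds:
\begin{equation}\label{hardy}
\|\rho^{-1}a\|_{L^2}\leq C\|\nabla a\|_{L^2},\qquad a\in C_c^\infty.
\end{equation}
\end{lemma}

\begin{proof}
There are $c,r_0>0$ with $-\Delta\rho^{-\beta}\geq c\rho^{-\beta-2}$ on $\{\rho\geq r_0\}$. Let $\zeta$ be smooth, concave and nondecreasing, with $\zeta(t)=t$ for $t\leq(2r_0)^{-\beta}$ and $\zeta$ constant for $t\geq r_0^{-\beta}$. Then $\zeta(\rho^{-\beta})$ is superharmonic on $N$. By solving a Dirichlet problem and cutting off, choose $\psi\in C_c^\infty$ with $\Delta\psi=-1$ on $\{\rho\leq2r_0\}$. For small $\eta>0$, a multiple $\xi$ of $\zeta(\rho^{-\beta})+\eta\psi$ satisfies
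\[
0<\xi\leq C\rho^{-\beta},\qquad-\Delta\xi\geq\rho^{-\beta-2}.
\]
Given $s\in C^{k,\alpha}_{\beta+2}$, solve $\Delta u_r=s$ on $\{\rho\leq r\}$ with zero boundary values. Kato's inequality and the maximum principle give $|u_r|\leq\|s\|_{C^0_{\beta+2}}\xi$. By scaled Schauder estimates, a subsequence converges to a solution in $C^{k+2,\alpha}_\beta$. The maximum principle also shows that a harmonic tensor tending to $0$ at infinity vanishes. Finally, \eqref{hardy} follows by taking $\varphi=|a|$ in
\[
\int_N\Big(|\nabla\varphi|^2+\frac{\Delta\xi}{\xi}\varphi^2\Big)d\mu=\int_N\xi^2|\nabla(\varphi/\xi)|^2d\mu\geq0.\qedhere
\]
\end{proof}

Let $\Hp$ be the completion of $C_c^\infty$ for the norm $\|\nabla a\|_{L^2}$. Let $\Hm$ be its dual, in which tensors are embedded by the $L^2$-product. Cutting off and using \eqref{hardy}, we get continuous inclusions
\begin{equation}\label{incl}
C^{2,\alpha}_\tau\subset\Hp\subset L^2_{\frac n2-1},\qquad C^{0,\alpha}_{\tau+2}\subset L^2_{\frac n2+1}\subset\Hm.
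\end{equation}
The last one is the second inequality in \eqref{loja}. We note two further consequences of \eqref{hardy}. Contraction with a tensor $m$ such that $|m|+\rho|\nabla m|\leq C$ is bounded on $\Hp$. And since $|\nabla^ga-\nabla a|\leq C\varepsilon\rho^{-1}|a|$,
\begin{equation}\label{equiv}
C^{-1}\|a\|_{\Hp}\leq\|\nabla^ga\|_{L^2(g)}\leq C\|a\|_{\Hp}.
\end{equation}

\subsection{The renormalized Einstein--Hilbert action}

With $\mathbf n$ the outward unit normal, set
\begin{equation}\label{def-H}
m_r(g):=\int_{\{\rho=r\}}\langle\dv h-\nabla\tr h,\mathbf n\rangle\,d\sigma,\qquad\cH(g):=\lim_{r\to\infty}\Big(\int_{\{\rho\leq r\}}\R_gd\mu_g-m_r(g)\Big).
\end{equation}
The mass $m_{\operatorname{ADM}}(g)$ is the limit of $m_r(g)$, when it exists.

We write $*$ for contractions by $g_b$. The symbols $Q_i(h)$ stand for tensors whose components in any $g_b$-orthonormal frame are fixed power series in the components of $h$, convergent for $|h|$ small. Examples are $g^{-1}$ and $\omega:=d\mu_g/d\mu$. Such tensors obey the chain rule $\nabla(Q_i(h))=Q_i'(h)*\nabla h$. The maps $Q_i:\cB_\varepsilon\to C^{2,\alpha}_0$ are analytic, because multiplication is continuous on $C^{2,\alpha}_0$.

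\begin{prop}\label{prop-H}
The limit $\cH(g)$ exists and has the form
\begin{equation}\label{first-order}
\cH(g)=\int_NQ_0(h)*\nabla h*\nabla h\,d\mu.
\end{equation}
For every compactly supported symmetric $2$-tensor $a$ of class $C^{2,\alpha}$,
\begin{equation}\label{var-H}
D_g\cH(a)=-\int_N\langle\Ric(g),T_ga\rangle_g\,d\mu_g,\qquad T_ga:=a-\tfrac12(\tr_ga)g.
\end{equation}
\end{prop}

\begin{proof}
The tensor $A=\nabla^g-\nabla$ is given by $A^k_{ij}=\frac12g^{kl}(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij})$. Since $g_b$ is Ricci-flat, $\Ric(g)_{ij}=\nabla_kA^k_{ij}-\nabla_iA^k_{kj}+(A*A)_{ij}$. Multiplying by $\omega g^{ij}$ and using the Leibniz rule, we find
\[
\omega\R_g=\dv V+Q_0(h)*\nabla h*\nabla h,\qquad V^k:=\omega\big(g^{ij}A^k_{ij}-g^{kj}A^l_{lj}\big).
\]
As $V=\dv h-\nabla\tr h+O(\rho^{-2\tau-1})$, the divergence theorem gives \eqref{first-order}. A compactly supported variation leaves $m_r$ unchanged for large $r$, so \eqref{var-H} is the usual first variation of the total scalar curvature.
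\end{proof}

\subsection{The functional $\lam$ and its first variation}

The operator $-4\Delta_g+\R_g:C^{2,\alpha}_\tau\to C^{0,\alpha}_{\tau+2}$ on functions depends smoothly on $h$. It is invertible at $h=0$ by Lemma \ref{lem-lap}, hence also for $h\in\cB_\varepsilon$. So there is a unique $v_g\in C^{2,\alpha}_\tau$ with
\begin{equation}\label{eq-v}
-4\Delta_gv_g+\R_gv_g=-\R_g.
\end{equation}
It depends smoothly on $h$, and $\|v_g\|\leq C\|h\|$. The \emph{potential} $f_g:=-2\ln(1+v_g)$ satisfies $\|f_g\|\leq C\|h\|$ and
\begin{equation}\label{eq-f}
2\Delta_gf_g-|\nabla^gf_g|_g^2+\R_g=0.
\end{equation}

\begin{defn}[{\cite[Section 3]{DO}}]
For $h\in\cB_\varepsilon$,
\begin{equation}\label{def-lambda}
\lam(g):=\lim_{r\to\infty}\Big(\int_{\{\rho\leq r\}}\big(|\nabla^gf_g|_g^2+\R_g\big)e^{-f_g}d\mu_g-m_r(g)\Big).
\end{equation}
\end{defn}

The integrand equals $4|\nabla^gv_g|_g^2+\R_g(1+v_g)^2$. Hence the limit exists, and
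\begin{equation}\label{split}
\lam(g)=\cH(g)+\cJ(g,v_g),\qquad\cJ(g,v):=\int_N\big(4|\nabla^gv|_g^2+\R_gv^2+2\R_gv\big)d\mu_g.
\end{equation}
In particular $\lam$ is smooth. By \eqref{eq-v}, $v_g$ is a critical point of $\cJ(g,\cdot)$, and by \eqref{hardy} it is the minimizer in $\Hp$. Thus \eqref{def-lambda} agrees with \eqref{intro-lambda} when $\R_g$ is integrable.

\begin{prop}\label{prop-var}
Write $f=f_g$ and $\Ric_f:=\Ric(g)+\nabla^{g,2}f$. For all $a\in C^{2,\alpha}_\tau$,
\begin{equation}\label{var-lambda}
D_g\lam(a)=-\int_N\langle\Ric_f,a\rangle_g\,e^{-f}d\mu_g.
\end{equation}
\end{prop}

\begin{proof}
Since $v_g$ is critical for $\cJ(g,\cdot)$, we may keep $v_g$, and thus $f$, fixed when differentiating. For compactly supported $a$, this is Perelman's computation \cite{Per}. With all operators taken with respect to $g$, the derivative of \eqref{def-lambda} is
\begin{multline*}
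\int_N\Big(\dv\dv a-\Delta\tr a-\langle\Ric,a\rangle-a(\nabla f,\nabla f)+\tfrac12(|\nabla f|^2+\R)\tr a\Big)e^{-f}d\mu_g\\
=\int_N\Big(-\langle\Ric_f,a\rangle+\tfrac12\big(2\Delta f-|\nabla f|^2+\R\big)\tr a\Big)e^{-f}d\mu_g,
\end{multline*}
and the last term vanishes by \eqref{eq-f}. For general $a$, apply this to $\chi_ra$ and let $r\to\infty$. Dominated convergence applies, since the derivatives of the integrands of \eqref{first-order} and of $\cJ(\cdot,v_g)$ in the direction $\chi_ra$ are $O(\rho^{-2\tau-2})$ uniformly in $r$.
\end{proof}

Gradients of functionals are taken with respect to $L^2(g_b)$. By \eqref{var-lambda},
\begin{equation}\label{pointwise}
C^{-1}|\Ric_f|\leq|\nabla\lam(g)|\leq C|\Ric_f|\leq C^2\rho^{-\tau-2}.
\end{equation}
So one may equally well use the $L^2(e^{-f}d\mu_g)$-gradient $-\Ric_f$ in the $L^2_{\frac n2+1}$- and $L^2$-norms of Theorem \ref{main}.

\section{Removing the potential function}\label{sec-potential}

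The following comparison is the key step. After it, the potential plays no further role.

\begin{prop}\label{prop-compare}
Let $h\in\cB_\varepsilon$ and $\Lambda:=\|\nabla\lam(g)\|_{\Hm}$. Then
\[
|\lam(g)-\cH(g)|\leq C\Lambda^2\qquad\text{and}\qquad\|\nabla\cH(g)\|_{\Hm}\leq C\Lambda.
\]
\end{prop}

\begin{proof}
By \eqref{eq-f}, $\tr_g\Ric_f=\R_g+\Delta_gf=|\nabla^gf|_g^2-\Delta_gf=e^f\Delta_g(e^{-f})$. Therefore
\[
\int_N|\nabla^gf|_g^2\,e^{-f}d\mu_g=\int_Nf\,\Delta_g(e^{-f})\,d\mu_g=-D_g\lam(fg)\leq\Lambda\|fg\|_{\Hp}\leq C\Lambda\|\nabla f\|_{L^2},
\]
and so
\begin{equation}\label{est-f}
\|\nabla f\|_{L^2}\leq C\Lambda.
\end{equation}

Multiplying \eqref{eq-v} by $v=v_g$ and integrating gives $\cJ(g,v)=-\int_N(4|\nabla^gv|_g^2+\R_gv^2)\,d\mu_g$. We have $|\R_g|\leq C\rho^{-2}$ and $|\nabla v|\leq C|\nabla f|$. Hence \eqref{hardy} and \eqref{est-f} yield $|\cJ(g,v)|\leq C\Lambda^2$, which is the first estimate.

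For the second, let $a\in C_c^\infty$. Substitute $\Ric(g)=\Ric_f-\nabla^{g,2}f$ in \eqref{var-H} and integrate by parts:
\[
D_g\cH(a)=D_g\lam(e^fT_ga)-\int_N\langle df,\dv_g(T_ga)\rangle_g\,d\mu_g.
\]
The right-hand side is at most $C(\Lambda+\|\nabla f\|_{L^2})\|a\|_{\Hp}$, and we conclude by \eqref{est-f}.
\end{proof}

\section{The Lichnerowicz operator in weighted spaces}\label{sec-lich}

Let $L:=\Delta+2\Rm(g_b)$ be the Lichnerowicz operator on symmetric $2$-tensors, and let $\K:=\ker_{L^2}L$. Since $g_b$ is Ricci-flat, we have the classical identities
\begin{equation}\label{commute}
\tr La=\Delta\tr a,\qquad L(ug_b)=(\Delta u)g_b,\qquad\dv La=\Delta\dv a.
\end{equation}
The decay of the elements of $\K$ is known, see \cite{DK}, \cite[Proposition 5.1]{DO} and \cite{KS}. Here is a direct argument.

\begin{lemma}\label{lem-kernel}
If $k\in C^{2,\alpha}_\beta$ for some $\beta>0$ and $Lk=0$, then $\tr k=0$, $\dv k=0$ and $k\in C^{2,\alpha}_n$. Consequently, $\K$ is the kernel of $L$ on $C^{2,\alpha}_\tau$.
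\end{lemma}

\begin{proof}
By \eqref{commute}, $\tr k$ and $\dv k$ are harmonic. They decay, so they vanish.

We use the multipole expansion of the Newtonian potential (see \cite{Mey,Bar}). It says the following: if $u\to0$ at infinity in $\RR^n$ and $\Delta_{g_e}u\in C^{0,\alpha}_{\gamma+2}$ near infinity, with $\gamma>0$ not an integer, then near infinity $u$ is the sum of an element of $C^{2,\alpha}_\gamma$ and of homogeneous harmonic functions of integer degrees in $(-\gamma,2-n]$.

On the cover of the end, $Lk=0$ gives $\Delta_{g_e}k_{ij}\in C^{0,\alpha}_{\beta+\kappa+2}$. So we can expand $k$ with some $\gamma\in(\beta+\frac\kappa2,\beta+\kappa)$. The leading homogeneous term, if there is one, is trace-free and divergence-free for $g_e$. This excludes two degrees.
\begin{itemize}
\item In degree $2-n$, the term is $c_{ij}|x|^{2-n}$. Its divergence vanishes only if $c=0$.
\item In degree $1-n$, the term is $c_{ijl}x_l|x|^{-n}$ with $c_{ijl}=c_{jil}$. Vanishing divergence reads $n\,c_{ijl}x_ix_l=c_{iji}|x|^2$, so $c_{ijl}+c_{lji}=2b_j\delta_{il}$ for some vector $b$. As in the computation of Christoffel symbols, this forces $c_{ijl}=b_i\delta_{jl}+b_j\delta_{il}-b_l\delta_{ij}$. The trace is $c_{iil}=(2-n)b_l$, so $b=0$ and $c=0$.
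\end{itemize}
Hence $k\in C^{2,\alpha}_{\min(\gamma,n)}$, and finitely many repetitions give $k\in C^{2,\alpha}_n\subset L^2$. Conversely, $\K\subset C^{2,\alpha}_{n/2}$ by interior estimates on balls of radius comparable to $\rho$, and so $\K\subset C^{2,\alpha}_n\subset C^{2,\alpha}_\tau$.
\end{proof}

The endomorphism $T:=T_{g_b}$ of \eqref{var-H} is parallel, symmetric and invertible. It commutes with $L$ by \eqref{commute}. So the operator
\[
P:=\tfrac12TL
\]
is symmetric and has the same kernel as $L$.

\begin{prop}\label{prop-iso}
The space $\K$ is finite-dimensional. If $\Pi$ denotes the $L^2$-projection onto $\K$, then $P+\Pi$ is an isomorphism from $C^{2,\alpha}_\tau$ to $C^{0,\alpha}_{\tau+2}$, and also from $\Hp$ to $\Hm$.
\end{prop}

\begin{proof}
In both settings $\Delta$ is an isomorphism, by Lemma \ref{lem-lap} and by the Riesz representation theorem respectively. The operator $\chi_r\Rm(g_b)$ is compact, by the Arzel\`a--Ascoli and Rellich theorems respectively. It converges in norm to $\Rm(g_b)$, because of \eqref{hardy} and the bound $|\Rm(g_b)|\leq C\rho^{-2-\kappa}$. Thus $P$ is Fredholm of index $0$ in both settings, and $\dim\K<\infty$.

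Since $n>\tau+2$, Lemma \ref{lem-kernel} gives $\K\subset C^{0,\alpha}_{\tau+2}$. So $\Pi$ is defined and bounded on $L^2_{\frac n2-1}$, which contains $\Hp$ and $C^0_\tau$. As $\Pi$ has finite rank, $P+\Pi$ has index $0$, and it remains to prove injectivity.

Suppose $(P+\Pi)a=0$ with $a\in C^{2,\alpha}_\tau$. Pairing with $\Pi a$ gives $\Pi a=0$. Then $Pa=0$, so $a\in\K$ and $a=\Pi a=0$. This settles the H\"older setting. Suppose now that $(P+\Pi)a=0$ with $a\in\Hp$. By symmetry, $a$ is $L^2$-orthogonal to $(P+\Pi)(C^{2,\alpha}_\tau)=C^{0,\alpha}_{\tau+2}\supset C_c^\infty$. Hence $a=0$.
\end{proof}

\section{The \L{}ojasiewicz inequality for $\lam$}\label{sec-loja}

\subsection{A gauge-fixed action and its finite-dimensional reduction}

DeTurck's vector field of two metrics is $W(g,g'):=\tr_g(\nabla^g-\nabla^{g'})$. In particular $W(g,g_b)^k=g^{ij}A^k_{ij}$, and its linearization in $g$ at $g_b$ is $a\mapsto\dv Ta$. Define
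\begin{equation}\label{def-E}
\cE(h):=\cH(g)-\frac12\int_N|W(g,g_b)|^2d\mu=\int_NQ_1(h)*\nabla h*\nabla h\,d\mu,
\end{equation}
where the second expression comes from \eqref{first-order}. An integration by parts gives
\[
\nabla\cE(h)=Q_2(h)*\nabla^2h+Q_3(h)*\nabla h*\nabla h.
\]
Thus $\cE:\cB_\varepsilon\to\RR$ and $\nabla\cE:\cB_\varepsilon\to C^{0,\alpha}_{\tau+2}$ are analytic, and both vanish at $0$.

\begin{lemma}\label{lem-hessian}
The linearization of $\nabla\cE$ at $0$ is $P$. For $h,h'\in\cB_\varepsilon$,
\begin{equation}\label{nonlinear}
\|\nabla\cE(h)-\nabla\cE(h')-P(h-h')\|_{\Hm}\leq C\varepsilon\|h-h'\|_{\Hp}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a\in C^{2,\alpha}_\tau$ and $a'\in C_c^\infty$. Recall that $-2D_{g_b}\Ric(a)=La-\Li_{\dv Ta}\,g_b$. Differentiating \eqref{var-H} at $g_b$, we obtain
\[
D^2_{g_b}\cH(a,a')=\tfrac12\langle La-\Li_{\dv Ta}\,g_b,Ta'\rangle_{L^2}=\langle Pa,a'\rangle_{L^2}+\langle\dv Ta,\dv Ta'\rangle_{L^2}.
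\]
The last term is the Hessian of $\frac12\int_N|W|^2d\mu$ at $0$. This proves the first assertion.

Now differentiate the last integral in \eqref{def-E} twice. Since $|h|+\rho|\nabla h|\leq\varepsilon$, \eqref{hardy} gives
\begin{align*}
\big|(D^2_h\cE-D^2_0\cE)(a,a')\big|&\leq C\int_N\Big(|h||\nabla a||\nabla a'|+|\nabla h|\big(|a||\nabla a'|+|\nabla a||a'|\big)+|\nabla h|^2|a||a'|\Big)d\mu\\
&\leq C\varepsilon\|a\|_{\Hp}\|a'\|_{\Hp}.
\end{align*}
Taking $a=h-h'$ and integrating along the segment from $h'$ to $h$ proves \eqref{nonlinear}.
\end{proof}

We write $|\cdot|$ for the $L^2$-norm on $\K$.

\begin{prop}\label{prop-LS}
There is a real analytic function $F$, defined near $0\in\K$ and with $F(0)=0$, such that for all sufficiently small $h\in C^{2,\alpha}_\tau$,
\[
|\cE(h)-F(\Pi h)|\leq C\|\nabla\cE(h)\|^2_{\Hm},\qquad|\nabla F(\Pi h)|\leq C\|\nabla\cE(h)\|_{\Hm}.
\]
\end{prop}

\begin{proof}
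Set $\cN:=\nabla\cE+\Pi$. By \eqref{nonlinear} and Proposition \ref{prop-iso}, we can fix $\varepsilon_0>0$ such that for $h,h'\in\cB_{\varepsilon_0}$,
\begin{equation}\label{bilip}
C^{-1}\|\nabla\cE(h)-\nabla\cE(h')\|_{\Hm}\leq\|h-h'\|_{\Hp}\leq C\|\cN(h)-\cN(h')\|_{\Hm}.
\end{equation}
An analytic map between Banach spaces with invertible differential has an analytic local inverse \cite{Whi}. By Proposition \ref{prop-iso}, this applies at $0$ to $\cN:\cB_{\varepsilon_0}\to C^{0,\alpha}_{\tau+2}$. Call the local inverse $\Phi$, and let $F$ be the restriction of $\cE\circ\Phi$ to a neighborhood of $0$ in $\K$.

For small $h$, put $z:=\Phi(\Pi h)\in\cB_{\varepsilon_0}$. Then $\cN(h)-\cN(z)=\nabla\cE(h)$. So \eqref{bilip} gives, for every $h'$ on the segment from $z$ to $h$,
\[
\|h-z\|_{\Hp}+\|\nabla\cE(h')\|_{\Hm}\leq C\|\nabla\cE(h)\|_{\Hm}.
\]
As $F(\Pi h)=\cE(z)$, the first estimate follows by integrating along this segment. The second follows from the case $h'=z$ and the chain rule, because the differential of $\Phi:\K\to C^{2,\alpha}_\tau\subset\Hp$ is bounded near $0$.
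\end{proof}

\subsection{The general case}

To pass from $\cH$ to $\cE$, we put the metric in harmonic gauge. The next statement is an application of the implicit function theorem, proved in Appendix \ref{app-gauge}.

\begin{prop}\label{prop-gauge}
For each $h\in\cB_\varepsilon$ there is a metric $\hat g=g_b+\hat h$, isometric to $g$, such that:
\begin{enumerate}
\item $W(\hat g,g_b)=0$ and $\|\hat h\|\leq C\|h\|$;
\item $\cH(\hat g)=\cH(g)$ and $\|\nabla\cH(\hat g)\|_{\Hm}\leq C\|\nabla\cH(g)\|_{\Hm}$;
\item $|\Pi\hat h-\Pi h|\leq C\|h\|^2$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} in the general case]
Let $\Lambda:=\|\nabla\lam(g)\|_{\Hm}$ and $y(g):=\Pi\hat h$. The penalty in \eqref{def-E} is quadratic in $W$, and $W(\hat g,g_b)=0$. Hence $\cE(\hat h)=\cH(\hat g)$ and $\nabla\cE(\hat h)=\nabla\cH(\hat g)$. Propositions \ref{prop-compare}, \ref{prop-LS} and \ref{prop-gauge} now give
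\begin{equation}\label{reduction}
|\lam(g)-F(y(g))|\leq C\Lambda^2,\qquad|\nabla F(y(g))|\leq C\Lambda.
\end{equation}
\L{}ojasiewicz's theorem \cite{Loj} states that a real analytic function $F$ of finitely many variables with $F(0)=0$ satisfies $|F|^{2-\theta}\leq C|\nabla F|^2$ near $0$, for some $\theta\in(0,1)$ and $C>0$. Since $|y(g)|\leq C\varepsilon$, and $\Lambda$ is bounded by \eqref{pointwise}, we conclude that
\[
|\lam(g)|^{2-\theta}\leq C|F(y(g))|^{2-\theta}+C\Lambda^{2(2-\theta)}\leq C\Lambda^2.
\]
Together with \eqref{incl}, this is \eqref{loja}.
\end{proof}

\subsection{The integrable case}

\begin{defn}[{\cite[Definition 6.1]{DO}}]\label{def-int}
The metric $g_b$ is \emph{integrable} if to each small $k\in\K$ there corresponds a (unique) Ricci-flat ALE metric $\bar g_k$ with
\[
\Pi(\bar g_k-g_b)=k,\qquad\|\bar g_k-g_b\|_{C^{2,\alpha}_n}\leq2\|k\|_{C^{2,\alpha}_n},\qquad\dv\bar g_k=0.
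\]
\end{defn}

\begin{proof}[Proof of Theorem \ref{main} in the integrable case]
We claim that $F$ vanishes near $0$. A Ricci-flat metric has zero potential, so $\nabla\lam(\bar g_k)=0$. By \eqref{reduction} and Proposition \ref{prop-gauge}(3),
\[
\nabla F(y(\bar g_k))=0,\qquad y(\bar g_k)=k+O(|k|^2).
\]
Suppose that the Taylor series of $\nabla F$ at $0$ is not zero. Let $p$ be its first nonzero homogeneous term, of degree $d$. For each $k\in\K$,
\[
0=\nabla F(y(\bar g_{tk}))=t^dp(k)+O(t^{d+1})\qquad\text{as }t\to0.
\]
So $p=0$, a contradiction. As $F$ is analytic and $F(0)=0$, the claim follows. Now \eqref{reduction} reads $|\lam(g)|\leq C\Lambda^2$, which is \eqref{loja} with $\theta=1$.

It remains to prove \eqref{loja-L2}. Let $s:=\|\nabla\lam(g)\|_{L^2}$, which we may assume to be positive. Splitting the integral at $\rho=r$ and using \eqref{pointwise}, we get for every $r>0$
\[
|\lam(g)|\leq C\int_N\rho^2|\nabla\lam(g)|^2d\mu\leq C\big(r^2s^2+r^{n-2-2\tau}\big).
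\]
The choice $r^{2\tau-(n-4)}=s^{-2}$ gives $|\lam(g)|\leq Cs^{2\delta_0}$. Since $s$ is bounded, it follows that $|\lam(g)|^{1/\delta}\leq C_\delta s^2$ for $0<\delta\leq\delta_0$. This is \eqref{loja-L2}.
\end{proof}

\begin{rk}
The argument only uses Ricci-flat metrics $\bar g_k$ with $\Pi(\bar g_k-g_b)=k$ and $\|\bar g_k-g_b\|\leq C|k|$. It needs no gauge condition, no uniqueness, and no continuity in $k$.
\end{rk}

\appendix

\section{Harmonic gauging of ALE metrics}\label{app-gauge}

Fix a smooth metric on $N$ equal to $g_e$ near infinity. Using its exponential map, set $\phi_X(x):=\exp_x(X(x))$ for a small vector field $X\in C^{3,\alpha}_{\tau-1}$, so that $\phi_X(x)=x+X(x)$ near infinity. This map is uniformly $C^1$-close to the identity, hence a diffeomorphism of class $C^{3,\alpha}$. By the chain rule, the pull-backs by $\phi_X$ and $\phi_X^{-1}$ are bounded on $C^{2,\alpha}_\tau$, uniformly in $X$. By the mean value theorem,
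\begin{equation}\label{mvt}
\|\phi_X^*a-a\|_{C^0_\tau}\leq C\|X\|_{C^{3,\alpha}_{\tau-1}}\|a\|.
\end{equation}
In coordinates, $(\phi_X^*g_b)_{ij}=((g_b)_{kl}\circ\phi_X)\,\partial_i\phi_X^k\,\partial_j\phi_X^l$. The metric $g_b$ is smooth, with $\partial^mg_b=O(\rho^{-m})$ for all $m$. Therefore $X\mapsto\phi_X^*g_b-g_b$ is a smooth map into $C^{2,\alpha}_\tau$, and its differential at $0$ is $X\mapsto\Li_Xg_b$. No derivative is lost, because only the fixed smooth metric is composed with $\phi_X$.

\begin{proof}[Proof of Proposition \ref{prop-gauge}]
The map
\[
(h,X)\longmapsto W(g_b+h,\phi_X^*g_b)\in C^{1,\alpha}_{\tau+1}
\]
is smooth near the origin of $C^{2,\alpha}_\tau\times C^{3,\alpha}_{\tau-1}$ and vanishes there. As $g_b$ is Ricci-flat, its differential in $X$ at the origin is $X\mapsto-\dv T(\Li_Xg_b)=-\Delta X$. Since $n\geq4$, we have $0<\tau-1<n-2$, so this is an isomorphism by Lemma \ref{lem-lap}. The implicit function theorem provides $X$ with $W(g,\phi_X^*g_b)=0$ and $\|X\|_{C^{3,\alpha}_{\tau-1}}\leq C\|h\|$.

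Define $\hat g$ by $\phi_X^*\hat g=g$. Then $W(\hat g,g_b)=0$ by naturality of $W$. Moreover, in $C^{2,\alpha}_\tau$,
\[
\phi_X^*\hat h=h-(\phi_X^*g_b-g_b)=h-\Li_Xg_b+O(\|h\|^2).
\]
This proves (1). With \eqref{mvt}, it also gives $\hat h=h-\Li_Xg_b+O(\|h\|^2)$ in $C^0_\tau$. The elements of $\K$ are divergence-free and $O(\rho^{-n})$ by Lemma \ref{lem-kernel}, so $\Pi(\Li_Xg_b)=0$. This proves (3).

For (2), let $g_r:=\phi_{\chi_rX}^*\hat g$. The diffeomorphism $\phi_{\chi_rX}$ is the identity outside a compact set, so $\cH(g_r)=\cH(\hat g)$ by a change of variables in \eqref{def-H}. On the other hand, $g_r=g$ on $\{\rho<r\}$, and $\|g_r-g_b\|\leq C\|h\|$ uniformly in $r$. Dominated convergence in \eqref{first-order} gives $\cH(g_r)\to\cH(g)$. Hence $\cH(\hat g)=\cH(g)$. Finally, for $a\in C_c^\infty$, we have $D_{\hat g}\cH(a)=D_g\cH(\phi_X^*a)$ by \eqref{var-H}, and $\|\phi_X^*a\|_{\Hp}\leq C\|a\|_{\Hp}$ by \eqref{equiv} applied to $g$ and $\hat g$. This gives the bound on the gradient.
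\end{proof}

\end{document}
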